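\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sigb}{\boldsymbol{\sigma}}

\begin{document}

\title[Diffusion approximation for the Manakov PMD equation]{A short proof of the diffusion approximation theorem for the Manakov PMD equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bouard and Gazeau proved that solutions of the Manakov PMD equation with $H^3$ data converge in law to solutions of the stochastic Manakov equation. We give a short self-contained proof, which is valid for $H^1$ data. The nonlinear solution is a continuous function of the Fourier symbol of the linear propagator, and convergence in measure in the frequency variable is enough for this continuity. The problem therefore reduces to a linear $2\times2$ differential equation at a fixed frequency. One integration by parts puts that equation in the limiting It\^o form, up to a term of order $\e$.
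\end{abstract}

\keywords{Nonlinear Schr\"odinger equation, polarization mode dispersion, stochastic partial differential equations, diffusion limit}
\subjclass[2020]{35Q55, 60H15}

\maketitle

\section{Introduction}

The Manakov PMD equation of Wai and Menyuk \cite{WM} models light pulses in a fiber whose birefringence varies randomly on a short scale. De Bouard and Gazeau \cite[Theorem 1.3]{dBG} identified its limit as this scale tends to zero. Their proof extends the perturbed test function method to infinite dimension. It truncates the equation, propagates $H^3$ bounds, builds two correctors, proves tightness for weak and local topologies, solves a martingale problem, and finally recovers strong convergence. The limiting equation has since been studied numerically \cite{BCD,Gaz}, but we know of no other proof of the limit theorem.

Easier arguments are available in two related cases. For the linear equation, Garnier and Marty \cite{GM,M05} take the Fourier transform and apply a limit theorem for random differential equations. For a nonlinear equation with scalar random dispersion, the solution is a continuous function of the integrated noise \cite{dBD,DT,M06}. As pointed out in \cite{dBG}, neither argument applies here as it stands: the nonlinearity couples the frequencies, and the noise acts through matrices that do not commute.

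The point of this article is that the two arguments can be combined if the \emph{symbol of the linear propagator}, rather than the noise, is taken as the input of the nonlinear problem. This symbol is a unitary matrix, so dominated convergence controls the high frequencies. All stochastic estimates can then be made one frequency at a time, with constants that may grow arbitrarily fast in the frequency. No tightness argument for the PDE, no martingale problem and no higher Sobolev bound is needed.

The separate ingredients have precedents. Proposition \ref{p:map} adapts the continuity argument of Debussche and Tsutsumi \cite[Section 5]{DT}. The Duhamel formula with a random propagator, and the unitary matrix used in Section \ref{s:driver}, appear in \cite{dBG}. The decomposition in Lemma \ref{l:driver} is the one used for kinetic Brownian motion by Angst, Bailleul and Tardif \cite{ABT}, who continue with rough paths. We continue instead by discretizing time, in the spirit of Kurtz and Protter \cite{KP}. The convergence of the linear part is in substance due to \cite{GM,M05}. All these steps are proved below, and no result of the papers just mentioned is used.

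\subsection{Presentation of the model}

Let
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and write $\sigb(y)=\sum_k y_k\sigma_k$ for $y\in\R^3$. This matrix is Hermitian, and $\sigb(y)^2=|y|^2I$. Fix $\gamma_c>0$ and real constants $\gamma_s,b',d_0,\kappa$. The birefringence is described by the $\C^2$-valued diffusion
\begin{equation}\label{nu}
d\nu=i\sqrt{\gamma_c}\,(\sigma_1\nu\circ dB_1+\sigma_2\nu\circ dB_2)+i\gamma_s\sigma_3\nu\,dt,\qquad |\nu(0)|=1,
\end{equation}
where $(B_1,B_2)$ is a Brownian motion for a complete filtration $(\mathcal G_t)$ and $\nu(0)$ is $\mathcal G_0$-measurable. The coefficients are skew-Hermitian, so $|\nu(t)|=1$. Define the unit vector $m(t)\in\R^3$ by
\[
m_1+im_2=2\nu_1\nu_2,\qquad m_3=|\nu_1|^2-|\nu_2|^2,
\]
and set
\[
m_\e(t)=m(t/\e^2),\qquad a_{\e,jk}(t)=m_{\e,j}(t)\,m_{\e,k}(t)-\tfrac13\delta_{jk}.
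\]
For $X\in\C^2$ and a real $3\times3$ matrix $a$, let
\begin{equation}\label{F}
F(X)=\tfrac89|X|^2X,\qquad F_a(X)=F(X)+\kappa\sum_{j,k=1}^3a_{jk}\,(X^*\sigma_jX)\,\sigma_kX .
\end{equation}
The Manakov PMD equation for the field $X_\e(t,x)\in\C^2$, $x\in\R$, is
\begin{equation}\label{pmd}
i\partial_tX_\e+\frac{ib'}{\e}\sigb(m_\e(t))\,\partial_xX_\e+\frac{d_0}{2}\partial_x^2X_\e+F_{a_\e(t)}(X_\e)=0,\qquad X_\e(0)=v.
\end{equation}
With $\gamma=(b')^2/(6\gamma_c)$ and a three-dimensional Brownian motion $W$, the limiting equation is
\[
i\,dX+\Big(\frac{d_0}{2}\partial_x^2X+F(X)\Big)dt+i\sqrt\gamma\sum_{k=1}^3\sigma_k\partial_xX\circ dW_k=0,\qquad X(0)=v.
\]
It is understood in its It\^o form
\begin{equation}\label{lim}
dX=\Big(\frac{id_0+3\gamma}{2}\,\partial_x^2X+iF(X)\Big)dt-\sqrt\gamma\sum_{k=1}^3\sigma_k\partial_xX\,dW_k,\qquad X(0)=v.
\end{equation}

\begin{rmq}
In \cite{dBG} the nonlinearity is written with a cubic term $N_\nu$, given in (1.6)--(1.7) there. Expanding the products shows that
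\[
N_\nu(X)=(X^*\sigb(m)X)\,\sigb(m)X-(X^*\sigma_3X)\,\sigma_3X .
\]
Since $m_jm_k$ has mean $\delta_{jk}/3$ over the sphere, $N_\nu$ minus its mean is the double sum in \eqref{F}, with $a_{jk}=m_jm_k-\delta_{jk}/3$. Equation (1.9) of \cite{dBG} corresponds to $\kappa=1/6$, while (1.10)--(1.11) correspond to $\kappa=-1/6$. We allow any $\kappa$, so both signs are covered.
\end{rmq}

The results are stated in Section \ref{s:results}. Section \ref{s:map} is deterministic and constructs the solution map. Section \ref{s:wp} expresses the solutions of \eqref{pmd} and \eqref{lim} through this map, and Section \ref{s:limit} proves the limit theorem. Two short computations, one on the driving process and one on an Euler scheme, are carried out in Sections \ref{s:driver} and \ref{s:euler}.

\subsection{Notation and main results}\label{s:results}

We fix $T>0$ and write $\HH^s=H^s(\R;\C^2)$. The norm of $\HH^1$ is $\|w\|^2=\int(1+\xi^2)|\widehat w(\xi)|^2d\xi$. Matrices carry the operator norm $|\cdot|$, and $\Rightarrow$ denotes convergence in law.

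As in \cite{dBG}, we use Azencott's space $\mathcal E(\HH^1)$ of exploding paths \cite{Az}; see also \cite{Gau}. A path $f$ in this space has a lifetime $\tau(f)\in(0,T]\cup\{\infty\}$ and is continuous from $[0,T]\cap[0,\tau(f))$ to $\HH^1$. If $\tau(f)\le T$, then $\|f(t)\|\to\infty$ as $t\uparrow\tau(f)$, and $f$ equals a cemetery point $\Delta$ on $[\tau(f),T]$. A basis of neighborhoods of $f$ is formed by the sets
\[
\Big\{g:\ \tau(g)>t_0,\ \sup_{t\le t_0}\|g(t)-f(t)\|<\delta\Big\},\qquad t_0\in[0,T]\cap[0,\tau(f)),\quad \delta>0.
\]

A \emph{local solution} of \eqref{pmd} or \eqref{lim} is an adapted process, continuous in $\HH^1$ on $[0,\theta]$ for a stopping time $\theta\le T$, which satisfies the integrated equation in $\HH^{-1}$ on that interval. The filtrations are $(\mathcal G_{t/\e^2})$ and the completed filtration of $W$, respectively. An adapted process with paths in $\mathcal E(\HH^1)$ is a \emph{maximal solution} if it is a local solution up to every such $\theta$ that is smaller than its lifetime.

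\begin{theorem}\label{t:wp}
Let $v\in\HH^1$ and $\e>0$. Equations \eqref{pmd} and \eqref{lim} have maximal solutions $X_\e$ and $X$. Every local solution is almost surely a restriction of the maximal one.
\end{theorem}

By uniqueness, these are the solutions considered in \cite{dBG}. It is shown there that $X_\e$ is global, but we do not need this fact. The next theorem is the main result. For $v\in\HH^3$, its first assertion is \cite[Theorem 1.3]{dBG}.

\begin{theorem}\label{t:main}
Let $v\in\HH^1$. As $\e\to0$, $X_\e$ converges in law to $X$ in $\mathcal E(\HH^1)$, that is,
\[
\lim_{\e\to0}\E f(X_\e)=\E f(X)\qquad\text{for all } f\in C_b(\mathcal E(\HH^1)).
\]
Moreover, for any sequence $\e_n\to0$, there are copies of $X_{\e_n}$ and $X$ on one probability space such that $X_{\e_n}\to X$ in $\mathcal E(\HH^1)$ almost surely.
\end{theorem}

Besides standard stochastic calculus and the basic facts on weak convergence in separable metric spaces \cite{Bil}, we use only the martingale central limit theorem \cite[Chapter 7, Theorem 1.4]{EK}, in the following form.

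\begin{quote}
\emph{Let $M_\e$ be continuous $\R^3$-valued martingales with $M_\e(0)=0$. If $\langle M_{\e,j},M_{\e,k}\rangle_t\to\gamma\delta_{jk}t$ in probability for all $j,k$ and $t\ge0$, then $M_\e\Rightarrow\sqrt\gamma\,W$ in $C([0,T];\R^3)$.}
\end{quote}

\begin{rmq}
The same proof works with $\HH^1$ replaced by $\HH^s$ for any $s>1/2$, since $H^s(\R)$ is then an algebra. It does not decide whether $X$ can blow up.
\end{rmq}

\section{The nonlinear solution as a function of the symbol}\label{s:map}

Let $\mathcal Q$ be the space of measurable maps $\xi\mapsto Q(\cdot,\xi)$ from $\R$ to $C([0,T];\C^{2\times2})$, modulo null sets, with the distance
\[
d(Q,Q')=\int_\R\min\Big(1,\ \sup_{t\le T}|Q(t,\xi)-Q'(t,\xi)|\Big)e^{-|\xi|}\,d\xi .
\]
This is the topology of convergence in measure. Let $\mathcal U\subset\mathcal Q$ consist of those $Q$ such that, for almost every $\xi$, $Q(0,\xi)=I$ and $Q(t,\xi)$ is unitary for all $t$. Let $\mathcal A$ be the space of measurable maps $a:[0,T]\to[-1,1]^{3\times3}$, modulo null sets, with the distance $\sup_{t\le T}|\int_0^t(a-a')\,ds|$. All three metric spaces are separable.

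A symbol $Q\in\mathcal U$ defines unitary operators $U(t)$ on $\HH^1$ by
\[
\widehat{U(t)w}(\xi)=e^{-id_0\xi^2t/2}\,Q(t,\xi)\,\widehat w(\xi).
\]
By dominated convergence, $U$ and $U^{-1}$ are strongly continuous in $t$. Suppose that $Q_n\to Q$ in $\mathcal U$, and let $U_n$ be the corresponding operators. For $w\in\HH^1$,
\[
\sup_{t\le T}\|U_n(t)^{\pm1}w-U(t)^{\pm1}w\|^2\le\int_\R\sup_{t\le T}|Q_n-Q|^2\,(1+\xi^2)|\widehat w|^2\,d\xi\longrightarrow0,
\]
because $\sup_t|Q_n-Q|$ is at most $2$ and tends to zero in measure. As the operators are isometries, the convergence is uniform for $w$ in a compact set. Hence, for $t_0\le T$,
\begin{equation}\label{strong}
w_n\to w\ \text{ in } C([0,t_0];\HH^1)\quad\text{implies}\quad U_n^{\pm1}w_n\to U^{\pm1}w\ \text{ in } C([0,t_0];\HH^1).
\end{equation}

\begin{prop}\label{p:map}
Fix $v\in\HH^1$. For $(Q,a)\in\mathcal U\times\mathcal A$, the equation
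\begin{equation}\label{mild}
X(t)=U(t)\Big(v+i\int_0^tU(s)^{-1}F_{a(s)}(X(s))\,ds\Big)
\end{equation}
has a unique maximal solution $\Gamma(Q,a)\in\mathcal E(\HH^1)$. The map $\Gamma:\mathcal U\times\mathcal A\to\mathcal E(\HH^1)$ is continuous.
\end{prop}

\begin{proof}
In terms of $u=U^{-1}X$, equation \eqref{mild} reads
\[
u(t)=v+\int_0^tG(s,u(s))\,ds,\qquad G(s,w)=iU(s)^{-1}F_{a(s)}(U(s)w).
\]
We have $G(s,0)=0$. Since $H^1(\R)$ is an algebra and $U(s)$ is unitary,
\begin{equation}\label{lip}
\|G(s,w)-G(s,w')\|\le L\,(\|w\|^2+\|w'\|^2)\,\|w-w'\|,
\end{equation}
with $L$ independent of $s$, $Q$ and $a$. Picard iteration gives existence and uniqueness from any initial time, for a duration that depends only on a bound for the norm of the data. So the maximal solution either exists on $[0,T]$ or has a norm tending to infinity at its lifetime. As $\|X(t)\|=\|u(t)\|$, this defines $\Gamma(Q,a)\in\mathcal E(\HH^1)$.

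Now let $(Q_n,a^n)\to(Q,a)$, and let $G_n,u_n$ be the associated objects. Fix $t_0\le T$ smaller than the lifetime of $u$. We claim that
\[
\delta_n:=\sup_{t\le t_0}\Big\|\int_0^t\big(G_n(s,u(s))-G(s,u(s))\big)\,ds\Big\|\longrightarrow0 .
\]
According to \eqref{F}, we can write
\[
G_n(s,u(s))=h^n(s)+\sum_{j,k}a^n_{jk}(s)h^n_{jk}(s),\qquad G(s,u(s))=h(s)+\sum_{j,k}a_{jk}(s)h_{jk}(s),
\]
where, for instance, $h^n=iU_n^{-1}F(U_nu)$. By \eqref{strong}, $h^n\to h$ and $h^n_{jk}\to h_{jk}$ in $C([0,t_0];\HH^1)$. It remains to see that $\int_0^t(a^n_{jk}-a_{jk})h_{jk}\,ds\to0$ uniformly in $t$. With a step function in place of $h_{jk}$, this follows from the definition of the distance on $\mathcal A$. Since $|a^n_{jk}-a_{jk}|\le2$, uniform approximation of $h_{jk}$ by step functions proves the claim.

Put $R=1+\sup_{t\le t_0}\|u(t)\|$. As long as $t\le t_0$ and $\|u_n\|\le R$ on $[0,t]$, \eqref{lip} gives
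\[
\|u_n(t)-u(t)\|\le\delta_n+2LR^2\int_0^t\|u_n-u\|\,ds,
\]
and therefore $\|u_n(t)-u(t)\|\le\delta_ne^{2LR^2T}$. For large $n$ this bound is less than $1$, so $\|u_n\|$ cannot reach $R$ on $[0,t_0]$. Thus $u_n$ exists on $[0,t_0]$ and converges there uniformly to $u$. By \eqref{strong}, $U_nu_n\to Uu$ uniformly on $[0,t_0]$.
\end{proof}

\section{The Manakov PMD and limiting equations: Proof of Theorem \ref{t:wp}}\label{s:wp}

For each $\xi\in\R$, define $2\times2$ matrices by the linear equations
\begin{align}
\partial_tQ_\e&=-\frac{ib'\xi}{\e}\,\sigb(m_\e(t))\,Q_\e, & Q_\e(0,\xi)&=I,\label{Qe}\\
dQ_0&=-i\xi\sqrt\gamma\sum_{k=1}^3\sigma_kQ_0\,dW_k-\frac{3\gamma}{2}\xi^2Q_0\,dt, & Q_0(0,\xi)&=I.\label{Q0}
\end{align}
The product rule gives $d(Q^*Q)=0$ in both cases, so these matrices are unitary. We shall prove that
\begin{equation}\label{rep}
X_\e=\Gamma(Q_\e,a_\e),\qquad X=\Gamma(Q_0,0).
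\end{equation}

The symbol $Q_\e$ is continuous in $(t,\xi)$, and is a random element of $\mathcal U$. To choose a measurable version of $Q_0$, and again in Section \ref{s:limit}, we use the Euler scheme. For a path $M\in C([0,T];\R^3)$, set
\[
Y^M(t)=-i\xi\,\sigb(M(t))-\frac{3\gamma}{2}\xi^2t\,I .
\]
With $t_j=jT/n$, define $\Phi_n(M)(t,\xi)=P(t)$ by $P(0)=I$ and
\[
P(t)=\big(I+Y^M(t)-Y^M(t_j)\big)P(t_j),\qquad t_j\le t\le t_{j+1}.
\]
For fixed $\xi$, this is a polynomial in increments of $M$. By dominated convergence, $\Phi_n$ is a continuous map from $C([0,T];\R^3)$ to $\mathcal Q$. The following estimate is proved in Section \ref{s:euler}.

\begin{lemma}\label{l:euler}
Let $M$ be a continuous $\R^3$-valued martingale with $d\langle M_k\rangle\le\frac{3\gamma}{2}dt$ for each $k$. Fix $\xi\in\R$ and $\rho\ge0$. Let $Q$ be a continuous adapted process of unitary matrices such that
\begin{equation}\label{approx}
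Q(t)=I+\int_0^tdY^M(s)\,Q(s)+r(t),\qquad \sup_{t\le T}|r(t)|\le\rho .
\end{equation}
Then
\[
\E\sup_{t\le T}|Q(t)-\Phi_n(M)(t,\xi)|^2\le C_\xi\,(n^{-1}+\rho^2),
\]
where $C_\xi$ depends only on $T$, $\gamma$ and, continuously, on $\xi$.
\end{lemma}

Equation \eqref{Q0} is \eqref{approx} with $M=M_0:=\sqrt\gamma\,W$ and $r=0$. Hence, for each $\xi$, $\Phi_{2^n}(M_0)(\cdot,\xi)$ converges uniformly to $Q_0(\cdot,\xi)$ almost surely. We take this limit as the definition of $Q_0(\cdot,\xi)$ whenever it exists and is unitary, and use the constant $I$ otherwise. This version is jointly measurable in $(\omega,\xi)$ and is a random element of $\mathcal U$. By Fubini's theorem, it is the almost sure limit of $\Phi_{2^n}(M_0)$ in $\mathcal Q$, so its restriction to $[0,t]$ is measurable with respect to the past of $W$ at time $t$. The restriction of $\Gamma(Q,a)$ to $[0,t]$ is a continuous function of the restrictions of $Q$ and $a$. Both processes in \eqref{rep} are therefore adapted.

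\begin{proof}[Proof of Theorem \ref{t:wp}]
Let $X$ be any adapted process that is continuous in $\HH^1$ on $[0,\theta]$. We show that it solves \eqref{lim} if and only if it solves \eqref{mild} with $(Q,a)=(Q_0,0)$. After further stopping, we may assume that $X$ is bounded in $\HH^1$. Both sides of each equation are continuous in time with values in $\HH^{-1}$, so it is enough to compare them for almost every $(t,\omega)$.

Choose jointly measurable progressive versions of $\widehat X$ and of $\varphi=i\widehat{F(X)}$. Since $\xi\widehat X\mathbf 1_{[0,\theta]}$ is square integrable in $(\omega,t,\xi)$, the stochastic Fubini theorem allows us to compute the It\^o integral in \eqref{lim} frequency by frequency. Thus \eqref{lim} holds if and only if, for almost every $\xi$, the process $\widehat X(\cdot,\xi)$ agrees almost everywhere on $[0,\theta]$ with the solution of
\[
dy=\Big(-\frac{id_0+3\gamma}{2}\,\xi^2y+\varphi(t,\xi)\Big)dt-i\xi\sqrt\gamma\sum_{k=1}^3\sigma_ky\,dW_k,\qquad y(0)=\widehat v(\xi).
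\]
By \eqref{Q0}, the unitary matrix $K(t)=e^{-id_0\xi^2t/2}Q_0(t,\xi)$ is the fundamental solution of this linear equation. Its unique solution is therefore
\[
y(t)=K(t)\Big(\widehat v(\xi)+\int_0^tK(s)^{-1}\varphi(s,\xi)\,ds\Big);
\]
no bracket appears in the product rule, as the second factor has finite variation. The right-hand side is the Fourier transform of the right-hand side of \eqref{mild}, which proves the equivalence.

The same variation of constants, now pathwise and based on \eqref{Qe}, shows that \eqref{pmd} is equivalent to \eqref{mild} with $(Q,a)=(Q_\e,a_\e)$. Proposition \ref{p:map} then gives Theorem \ref{t:wp} and \eqref{rep}.
\end{proof}

\section{Diffusion limit of the Manakov PMD equation: Proof of Theorem \ref{t:main}}\label{s:limit}

There are three steps.
\begin{enumerate}
\item We put the equation for $Q_\e$ in the form \eqref{approx}, with $\rho$ of order $\e$.
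\item We deduce that $Q_\e\Rightarrow Q_0$ in $\mathcal U$.
\item We apply the continuous map $\Gamma$.
\end{enumerate}
All we need to know about $\nu$ is contained in the next lemma, which is proved in Section \ref{s:driver}. Put $c=b'/(4\gamma_c)$, so that $b'c=3\gamma/2$.

\begin{lemma}\label{l:driver}
For $0<\e\le1$, there is a continuous $\R^3$-valued $(\mathcal G_{t/\e^2})$-martingale $M_\e$, with $M_\e(0)=0$, such that
\begin{gather}
\frac{b'}{\e}\,m_\e\,dt=dM_\e-\e c\,dm_\e,\label{d1}\\
d\langle M_{\e,j},M_{\e,k}\rangle=\frac{3\gamma}{2}(\delta_{jk}-m_{\e,j}m_{\e,k})\,dt=\Big(\gamma\delta_{jk}-\frac{3\gamma}{2}a_{\e,jk}\Big)dt.\label{d2}
\end{gather}
Moreover, for every $T>0$, there is $C_T$ independent of $\e$ such that
\begin{equation}\label{d3}
\E\sup_{t\le T}\Big|\int_0^ta_\e(s)\,ds\Big|^2\le C_T\,\e^2 .
\end{equation}
\end{lemma}

By \eqref{d3}, $a_\e\to0$ in probability in $\mathcal A$. By \eqref{d2}, \eqref{d3} and the martingale central limit theorem,
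\begin{equation}\label{clt}
M_\e\Rightarrow M_0\quad\text{in } C([0,T];\R^3).
\end{equation}

\subsection{An integration by parts}

Fix $\xi$. Inserting \eqref{d1} into \eqref{Qe} gives
\[
dQ_\e=-i\xi\,\sigb(dM_\e)\,Q_\e+i\e c\xi\,\sigb(dm_\e)\,Q_\e .
\]
The process $Q_\e$ is $C^1$ in time and $\sigb(m_\e)^2=I$, so by \eqref{Qe}
\[
\sigb(dm_\e)\,Q_\e=d\big(\sigb(m_\e)Q_\e\big)-\sigb(m_\e)\,dQ_\e=d\big(\sigb(m_\e)Q_\e\big)+\frac{ib'\xi}{\e}\,Q_\e\,dt .
\]
Multiplied by $i\e c\xi$, the last term becomes $-\frac{3\gamma}{2}\xi^2Q_\e\,dt$, which is exactly the It\^o correction in \eqref{Q0}. We obtain
\begin{equation}\label{key}
Q_\e(t)=I+\int_0^tdY^{M_\e}(s)\,Q_\e(s)+i\e c\xi\,\big(\sigb(m_\e(t))Q_\e(t)-\sigb(m_\e(0))\big).
\end{equation}
The matrices $\sigb(m_\e)$ and $Q_\e$ are unitary. Hence Lemma \ref{l:euler} applies to $Q_\e$, with $M=M_\e$ and $\rho=2\e|c\xi|$.

\subsection{Convergence in law of the symbols}

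\begin{prop}\label{p:symbol}
As $\e\to0$, $Q_\e\Rightarrow Q_0$ in $\mathcal U$.
\end{prop}

\begin{proof}
For $0\le\e\le1$, including $\e=0$, Lemma \ref{l:euler} and Fubini's theorem give
\[
\E\,d\big(Q_\e,\Phi_n(M_\e)\big)\le\eta(n,\e):=\int_\R\min\Big(1,\ C_\xi^{1/2}\big(n^{-1/2}+2\e|c\xi|\big)\Big)e^{-|\xi|}\,d\xi .
\]
If $g$ is bounded and $1$-Lipschitz on $\mathcal Q$, it follows that
\[
|\E g(Q_\e)-\E g(Q_0)|\le\eta(n,\e)+\eta(n,0)+\big|\E g(\Phi_n(M_\e))-\E g(\Phi_n(M_0))\big| .
\]
For fixed $n$, the last term tends to zero with $\e$, by \eqref{clt} and the continuity of $\Phi_n$. By dominated convergence, $\eta(n,\e)\to\eta(n,0)$ as $\e\to0$, and $\eta(n,0)\to0$ as $n\to\infty$. Hence $\E g(Q_\e)\to\E g(Q_0)$. By the portmanteau theorem, $Q_\e\Rightarrow Q_0$ in $\mathcal Q$, and thus in the subspace $\mathcal U$, in which all these variables take their values.
\end{proof}

\subsection{Convergence of $X_\e$ to $X$}

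Since $a_\e$ converges in probability to a constant, Proposition \ref{p:symbol} gives
\[
(Q_\e,a_\e)\Rightarrow(Q_0,0)\quad\text{in }\mathcal U\times\mathcal A .
\]
If $f\in C_b(\mathcal E(\HH^1))$, then $f\circ\Gamma$ is bounded and continuous on $\mathcal U\times\mathcal A$ by Proposition \ref{p:map}. In view of \eqref{rep},
\[
\E f(X_\e)=\E f(\Gamma(Q_\e,a_\e))\longrightarrow\E f(\Gamma(Q_0,0))=\E f(X).
\]
For the second assertion, Skorokhod's representation theorem in the separable metric space $\mathcal U\times\mathcal A$ provides copies of $(Q_{\e_n},a_{\e_n})$ that converge almost surely to a copy of $(Q_0,0)$. Their images under $\Gamma$ have the required properties. This proves Theorem \ref{t:main}. \qed

\section{Study of the driving process $\nu$}\label{s:driver}

\begin{proof}[Proof of Lemma \ref{l:driver}]
Consider the unitary matrix
\[
Z=\begin{pmatrix}\nu_1&\overline\nu_2\\-\nu_2&\overline\nu_1\end{pmatrix},
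\]
whose columns are $\sigma_3\nu$ and $\sigma_1\overline\nu$. Applying \eqref{nu} to each column, we find
\[
dZ=-i\sqrt{\gamma_c}\,(\sigma_1Z\circ dB_1+\sigma_2Z\circ dB_2)+i\gamma_s\sigma_3Z\,dt .
\]
Hence, for a constant matrix $A$, in It\^o form,
\[
d(Z^*AZ)=i\sqrt{\gamma_c}\sum_{j=1}^2Z^*[\sigma_j,A]Z\,dB_j-Z^*\Big(i\gamma_s[\sigma_3,A]+\frac{\gamma_c}{2}\sum_{j=1}^2[\sigma_j,[\sigma_j,A]]\Big)Z\,dt .
\]
The matrices $Z^*\sigma_kZ$ are Hermitian and traceless, so $Z^*\sigma_kZ=\sigb(e_k)$ with $e_k\in\R^3$. The vectors $e_1,e_2,e_3$ are orthonormal, because $\frac12\operatorname{tr}(\sigb(y)\sigb(y'))=y\cdot y'$. Direct multiplication shows that $e_3=m$. Take $A=\sigma_3$ and use
\[
[\sigma_1,\sigma_3]=-2i\sigma_2,\qquad[\sigma_2,\sigma_3]=2i\sigma_1,\qquad[\sigma_j,[\sigma_j,\sigma_3]]=4\sigma_3\quad(j=1,2).
\]
With $\lambda=4\gamma_c$, the result is
\[
dm=-\lambda m\,dt+\sqrt\lambda\,dN,\qquad N(t)=\int_0^t(e_2\,dB_1-e_1\,dB_2).
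\]
By orthonormality, $d\langle N_j,N_k\rangle=(\delta_{jk}-m_jm_k)\,dt$. Setting $N_\e(t)=\e N(t/\e^2)$, we get
\begin{equation}\label{me}
dm_\e=-\frac{\lambda}{\e^2}m_\e\,dt+\frac{\sqrt\lambda}{\e}\,dN_\e,\qquad d\langle N_{\e,j},N_{\e,k}\rangle=(\delta_{jk}-m_{\e,j}m_{\e,k})\,dt .
\end{equation}
Since $c=b'/\lambda$ and $(b')^2/\lambda=3\gamma/2$, the martingale $M_\e=b'N_\e/\sqrt\lambda$ satisfies \eqref{d1} and \eqref{d2}.

Finally, \eqref{me} and It\^o's formula for the product $m_{\e,j}m_{\e,k}$ give
\[
3\lambda\,a_{\e,jk}\,dt=-\e^2\,da_{\e,jk}+\e\sqrt\lambda\,(m_{\e,j}\,dN_{\e,k}+m_{\e,k}\,dN_{\e,j}).
\]
As $|a_{\e,jk}|\le1$, $|m_\e|=1$ and $d\langle N_{\e,k}\rangle\le dt$, integration in time and Doob's inequality yield \eqref{d3}.
\end{proof}

\section{Proof of the Euler estimate}\label{s:euler}

\begin{proof}[Proof of Lemma \ref{l:euler}]
Write $Y=Y^M$ and $P=\Phi_n(M)(\cdot,\xi)$, and let $\underline s$ be the last grid point $t_j\le s$. Then $P(t)=I+\int_0^tdY(s)\,P(\underline s)$. For a progressive square integrable matrix process $H$ and $0\le s\le t\le T$, the Doob and Cauchy--Schwarz inequalities give
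\begin{equation}\label{doob}
\E\sup_{s\le t'\le t}\Big|\int_s^{t'}dY\,H\Big|^2\le D\int_s^t\E|H(s')|^2\,ds',
\end{equation}
where $D=C(\gamma\xi^2+\gamma^2\xi^4T)$ and $C$ is an absolute constant. By induction over the grid, \eqref{doob} shows that $\E\sup_{t\le T}|P(t)|^2<\infty$. Since $|Q|=1$, \eqref{approx} and \eqref{doob} also give
\[
\E|Q(s)-Q(\underline s)|^2\le\frac{2DT}{n}+8\rho^2 .
\]
Now $Q(t)-P(t)=r(t)+\int_0^tdY(s)\,(Q(s)-P(\underline s))$. The finite function $\psi(t)=\E\sup_{s\le t}|Q(s)-P(s)|^2$ therefore satisfies
\begin{align*}
\psi(t)&\le2\rho^2+2D\int_0^t\E|Q(s)-P(\underline s)|^2\,ds\\
&\le2\rho^2+4DT\Big(\frac{2DT}{n}+8\rho^2\Big)+4D\int_0^t\psi(s)\,ds .
\end{align*}
Gronwall's lemma completes the proof.
\end{proof}

\end{document}
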